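\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{chunk}[theorem]{\hspace*{-1.065ex}\bf}

\numberwithin{equation}{theorem}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ul}{\underline}
\newcommand{\tp}[2]{{\boldsymbol\top}_{\hskip-2pt #1}{#2}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Computing torsion in tensor powers]
{An elementary computation of torsion in tensor powers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a module with $d$ generators and one relation, whose coefficients form a regular sequence. Celikbas, Iyengar, Piepmeyer and Wiegand proved that torsion first appears in the $d^{\text{th}}$ tensor power of $M$, where it is a cyclic direct summand. We give a short proof that uses only cancellation of non-zerodivisors and one induction. It works over any commutative ring.
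\end{abstract}

\maketitle

\section{Introduction}

The use of torsion in tensor powers to detect non-free modules goes back to Auslander's work \cite{Au} on regular local rings. In a 2015 paper \cite{CIPW}, Celikbas, Iyengar, Piepmeyer and Wiegand analyzed a basic example over an arbitrary Noetherian ring $R$: the module $M$ with generators $m_1,\dots,m_d$ and the single relation $r_1m_1+\dots+r_dm_d=0$, where $\ul r=r_1,\dots,r_d$ is a regular sequence. Their main theorem \cite[Theorem~2.8]{CIPW} says:
\begin{enumerate}
\item $\otimes_R^nM$ is torsion-free exactly when $n<d$, and
\item the torsion submodule of $\otimes_R^dM$ is a direct summand isomorphic to $R/(\ul r)$, generated by the antisymmetrization of $m_1\otimes\dots\otimes m_d$.
\end{enumerate}
The only earlier proof we know is theirs. It uses the depth sensitivity of the Koszul complex to establish Tor-independence, and so obtains free resolutions of the tensor powers. Associated primes are then located by localization and the Auslander--Buchsbaum formula. The complement of $R/(\ul r)$ needs a further argument, which compares two minimal free resolutions.

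In Section~\ref{sec:powers} we prove the full statement, Theorem~\ref{thm:main}, without any of these tools. The coefficient of $m_1\otimes\dots\otimes m_n$ in an element of $\otimes_R^nM$ is well defined modulo $(r_1,\dots,r_n)$, and our point is that \emph{a torsion element is determined by this one coefficient}. More precisely, Proposition~\ref{prop:coefficient} shows that taking the coefficient is an isomorphism from the torsion submodule onto
\[
\bigl((r_1,\dots,r_n):_R(\ul r)\bigr)\big/(r_1,\dots,r_n)\,.
\]
This module is zero for $n<d$ and is all of $R/(\ul r)$ for $n=d$, so the vanishing of torsion, the splitting, and the torsion-freeness of the complement come out together. The proposition is proved by removing one tensor factor and passing to $R/(r_1)$. The Noetherian hypothesis plays no role.

The antisymmetrized tensor is taken from \cite{CIPW}; as reported there, Speyer \cite{Sp} had found a similar construction of torsion over domains. Lemma~\ref{lem:cancel} is an explicit form of classical facts; see Remark~\ref{rem:sources}. What is new here, as far as we know, is the induction in Proposition~\ref{prop:coefficient}. For completeness we end with the companion result for local rings, \cite[Theorem~2.10]{CIPW}, where we only shorten the original argument.

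All rings are commutative with identity. They are assumed Noetherian only in the final subsection.

\section{Torsion in tensor powers}
\label{sec:powers}

We begin with the construction of torsion elements, and then show that, for the module above, it accounts for all the torsion up to the $d^{\text{th}}$ power.

\begin{notation}
Let $N$ be an $R$-module. Its \emph{torsion submodule} $\tp RN$ consists of the elements killed by some non-zerodivisor of $R$, and $N$ is \emph{torsion-free} when $\tp RN=0$. For an ideal $I$, we identify $\Hom_R(R/I,N)$ with $(0:_NI)=\{x\in N\mid Ix=0\}$. For a list $\ul m=m_1,\dots,m_d$ of elements of an $R$-module $M$, put
\[
\tau(\ul m)=\sum_{\sigma\in S_d}\sign(\sigma)\,
m_{\sigma(1)}\otimes\dots\otimes m_{\sigma(d)}\ \in\ \otimes_R^dM\,.
\]
\end{notation}

The following observation is \cite[Proposition~2.2]{CIPW}. We prove it as one proves Cramer's rule.

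\begin{proposition}
\label{prop:cramer}
If $r_1m_1+\dots+r_dm_d=0$ with $r_i\in R$, then each $r_j$ kills $\tau(\ul m)$.
\end{proposition}

\begin{proof}
The function $\tau$ is multilinear. It is alternating, for if $m_i=m_j$ with $i\ne j$, the terms indexed by $\sigma$ and $(i\,j)\sigma$ cancel. Hence
\[
r_j\tau(\ul m)=\tau\bigl(m_1,\dots,m_{j-1},{\textstyle\sum_i}r_im_i,m_{j+1},\dots,m_d\bigr)=0\,.\qedhere
\]
\end{proof}

\begin{chunk}
\label{setup}
\textbf{Modules with one relation.}
Let $\ul r=r_1,\dots,r_d$ be any sequence in $R$, with $d\ge1$, and set
\[
I=(\ul r)\,,\qquad R_n=R/(r_1,\dots,r_n)\,,\qquad M=R^d/R\cdot(r_1,\dots,r_d)\,.
\]
Let $\ul m=m_1,\dots,m_d$ be the images in $M$ of the standard basis vectors. The $i^{\text{th}}$ coordinate of an element of $M$ is well defined modulo $r_i$. For $1\le n\le d$, multiplying the first coordinate of the first factor, the second of the second, and so on, therefore gives a linear map
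\[
\pi_n\colon\otimes_R^nM\longrightarrow R_n\,.
\]
It sends $m_1\otimes\dots\otimes m_n$ to $1$, and $m_{i_1}\otimes\dots\otimes m_{i_n}$ to $0$ for every other list of indices.

For any $R$-module $N$, each element of $M\otimes_RN$ has the form $\sum_im_i\otimes x_i$ with $x_i\in N$. By right exactness of the tensor product,
\begin{equation}
\label{eq:zero}
{\textstyle\sum_i}m_i\otimes x_i=0
\iff \text{there is a $y\in N$ with $x_i=r_iy$ for all $i$.}
\end{equation}
In particular, $\sum_im_i\otimes x_i\mapsto x_1+r_1N$ defines a linear map $\rho\colon M\otimes_RN\to N/r_1N$.
\end{chunk}

\begin{lemma}
\label{lem:cancel}
In the notation of \emph{\ref{setup}}, if $r_1$ is a non-zerodivisor and $N$ is torsion-free, then $\rho$ restricts to an isomorphism
\[
\tp R{(M\otimes_RN)}\xrightarrow{\ \cong\ }(0:_{N/r_1N}I)\,.
\]
\end{lemma}

\begin{proof}
An element $t=\sum_im_i\otimes x_i$ is torsion if and only if
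\begin{equation}
\label{eq:cross}
r_1x_i=r_ix_1\quad\text{for all $i$.}
\end{equation}
Indeed, if a non-zerodivisor $a$ kills $t$, then \eqref{eq:zero} gives a $y$ with $ax_i=r_iy$ for all $i$. Thus $ar_1x_i=r_1r_iy=ar_ix_1$, and we cancel $a$. Conversely, \eqref{eq:cross} gives $r_1t=(\sum_ir_im_i)\otimes x_1=0$.

For a given $x_1$, the equations \eqref{eq:cross} can be solved for $x_2,\dots,x_d$ exactly when $Ix_1\subseteq r_1N$. So $\rho$ maps the torsion submodule onto $(0:_{N/r_1N}I)$. If $t$ is torsion and $\rho(t)=0$, write $x_1=r_1z$. Cancelling $r_1$ in \eqref{eq:cross} gives $x_i=r_iz$ for all $i$, so $t=0$.
\end{proof}

In the next statement only the first $n$ terms of $\ul r$ are required to be regular. This is what allows us to work modulo $r_1$ in the induction.

\begin{proposition}
\label{prop:coefficient}
In the notation of \emph{\ref{setup}}, if $1\le n\le d$ and $r_1,\dots,r_n$ is a regular sequence, then $\pi_n$ restricts to an isomorphism
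\[
\tp R{(\otimes_R^nM)}\xrightarrow{\ \cong\ }(0:_{R_n}I)\,.
\]
\end{proposition}

\begin{proof}
We use induction on $n$, for all rings and sequences at once. The case $n=1$ is Lemma~\ref{lem:cancel} with $N=R$. Let $n\ge2$ and put $N=\otimes_R^{n-1}M$. Since $r_n\in I$ is a non-zerodivisor on $R_{n-1}$, the induction hypothesis shows that $N$ is torsion-free.

Over $S=R/(r_1)$, the module $M/r_1M$, with its generators in the order $m_2,\dots,m_d,m_1$, is the one attached in \ref{setup} to the sequence $r_2,\dots,r_d,0$. The first $n-1$ terms of this sequence are $S$-regular, and $\otimes_S^{n-1}(M/r_1M)=N/r_1N$. Let $\pi'\colon N/r_1N\to R_n$ be the corresponding map, which takes the coefficient of $m_2\otimes\dots\otimes m_n$. By induction, $\pi'$ carries $\tp S{(N/r_1N)}$ isomorphically onto $(0:_{R_n}I)$.

In particular, $I$ kills $\tp S{(N/r_1N)}$. Conversely, an element of $N/r_1N$ killed by $I$ is $S$-torsion, because $r_2$ is a non-zerodivisor on $S$. With Lemma~\ref{lem:cancel}, we get isomorphisms
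\[
\tp R{(M\otimes_RN)}\xrightarrow[\cong]{\ \rho\ }(0:_{N/r_1N}I)
=\tp S{(N/r_1N)}\xrightarrow[\cong]{\ \pi'\ }(0:_{R_n}I)\,.
\]
Finally, $\pi'\rho=\pi_n$, as both take the coefficient of $m_1\otimes\dots\otimes m_n$.
\end{proof}

Here is \cite[Theorem~2.8]{CIPW}, now over any commutative ring.

\begin{theorem}
\label{thm:main}
In the notation of \emph{\ref{setup}}, suppose that $\ul r$ is a regular sequence and $I\ne R$.
\begin{enumerate}[\quad\rm(1)]
\item The module $\otimes_R^nM$ is torsion-free precisely when $n\le d-1$.
\item One has $\ann_R\tau(\ul m)=I$.
\item The map $R/I\to\otimes_R^dM$ sending $1$ to $\tau(\ul m)$ is a split injection, and its image has a torsion-free complement $W$. Moreover,
\[
\Hom_R(R/I,\otimes_R^dM)=R\tau(\ul m)\ne0\,.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $T=\tp R{(\otimes_R^dM)}$ and $W=\ker\pi_d$. By Proposition~\ref{prop:coefficient}, the map $\pi_d\colon\otimes_R^dM\to R/I$ restricts to an isomorphism $T\cong R/I$. Hence
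\[
\otimes_R^dM=T\oplus W\,,
\]
and $W$ is torsion-free since $T\cap W=0$. Proposition~\ref{prop:cramer} and the regularity of $r_1$ give
\[
R\tau(\ul m)\subseteq\Hom_R(R/I,\otimes_R^dM)\subseteq T\,.
\]
As $\pi_d(\tau(\ul m))=1$, the element $\tau(\ul m)$ generates $T$ and has annihilator $I$. This proves (2) and (3).

For $1\le n<d$, the element $r_{n+1}\in I$ is a non-zerodivisor on $R_n$, so $\otimes_R^nM$ is torsion-free by Proposition~\ref{prop:coefficient}; so is $\otimes_R^0M=R$. For $n\ge d$, the module $\otimes_R^nM$ has the torsion direct summand $T\otimes_R(\otimes_R^{n-d}M)$. Since $M/IM\cong(R/I)^d$, this summand is free of rank $d^{\,n-d}$ over $R/I$, and hence nonzero.
\end{proof}

\begin{remark}
\label{rem:sources}
Lemma~\ref{lem:cancel} has a homological reading, which was not needed above. The module $M$ is an Auslander transpose of $R/I$. An exact sequence of Auslander and Bridger \cite{AB} thus identifies the kernel of $M\otimes_RN\to\Hom_R(\Hom_R(M,R),N)$ with $\Ext^1_R(R/I,N)$, and under the hypotheses of the lemma, Rees's isomorphism \cite[Lemma~1.2.4]{BH} identifies the latter with $(0:_{N/r_1N}I)$. Related descriptions of torsion by colon modules, for tensor products with a two-generated fractional ideal, are due to Leamer \cite[\S1]{Le} and to Goto, Takahashi, Taniguchi and Truong \cite[\S6]{GTTT}.
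\end{remark}

\subsection*{Local rings}
Now let $(R,\fm)$ be a Noetherian local ring with total quotient ring $Q$, and let $M$ be any finitely generated $R$-module. We denote by $\nu_R(M)$ its minimal number of generators, and by $I(M)$ the ideal of entries of a minimal presentation matrix. One says that $M$ \emph{has rank} $s$ when $Q\otimes_RM\cong Q^s$.

The next result is \cite[Theorem~2.10]{CIPW}, and it depends only on Proposition~\ref{prop:cramer}. In case (1) the proof is that of \cite{CIPW}; compare \cite{Sp}. In case (2) we avoid their choice of special generators and a special relation: any minimal generators will do.

\begin{theorem}
\label{thm:local}
Suppose that $M$ is not free, and that either
\begin{enumerate}[\quad\rm(1)]
\item $I(M)$ contains a non-zerodivisor and $b=\nu_R(M)$, or
\item $M$ has rank and $b=\rank_R(M)+1$.
\end{enumerate}
Then $(\otimes_R^nM)\otimes_RN$ has nonzero torsion whenever $n\ge b$ and $N$ is a nonzero finitely generated $R$-module.
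\end{theorem}

\begin{proof}
We have $\nu_R(M)\ge b$ in case (2) as well. Otherwise there would be a surjection $R^{b-1}\to M$. Over $Q$ it becomes a surjection between free modules of the same rank, hence a bijection. Its kernel would then be a torsion submodule of $R^{b-1}$, hence zero, and $M$ would be free.

Let $m_1,\dots,m_b$ be part of a minimal generating set, and put $t=\tau(m_1,\dots,m_b)$. In case (1), Proposition~\ref{prop:cramer} gives $I(M)t=0$. In case (2), the image of $t$ in $\otimes_Q^b(Q\otimes_RM)$ is zero, because an alternating multilinear function of $b$ vectors in $Q^{b-1}$ vanishes. In either case $t$ is torsion.

Choose $x\in N\setminus\fm N$. The torsion element $t\otimes m_1^{\otimes(n-b)}\otimes x$ is nonzero modulo $\fm$, since $m_1,\dots,m_b$ are linearly independent in $M/\fm M$.
\end{proof}

\end{document}
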